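\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A second blow-up rate for the Lane-Emden-Fowler equations]{A second blow-up rate for the fractional and classical Lane-Emden-Fowler equations with slightly subcritical exponents}
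\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all positive solutions to the Lane-Emden-Fowler equation with exponent $\frac{N+2s}{N-2s}-\ep$ as $\ep\to0$, for the spectral, restricted and classical Laplacians. No energy bound and no nondegeneracy condition is assumed. When the interaction matrix of the blow-up points is singular, we prove that $\ep/\la^N$, where $\la$ is the concentration scale, converges to an explicit multiple of a renormalized volume. For the restricted and classical Laplacians we construct a domain in which this limit is positive. Thus the rate $\la\sim\ep^{1/N}$ occurs besides the known rate $\la\sim\ep^{1/(N-2s)}$, which answers a question of Choi and Kim.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $0<s\le1$, $N>2s$, $p=\frac{N+2s}{N-2s}$, and let $\Omega\subset\R^N$ be a smooth bounded domain. The subject of this paper is the blow-up of solutions to
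\begin{equation}\label{eq-main}
\begin{cases}
(-\Delta)^su=u^{p-\ep}&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\pa\Omega\ \text{ or in }\R^N\setminus\Omega
\end{cases}
\end{equation}
as $\ep\ge0$ goes to zero. For $s<1$ the operator is the spectral or the restricted fractional Laplacian, and for $s=1$ it is the classical Laplacian.

\medskip
For $s=1$, one-peak solutions were described by Han \cite{H} and Rey \cite{R1}, and solutions of bounded energy by Bahri-Li-Rey \cite{BLR} and Rey \cite{R2}. For $s<1$, multi-peak solutions were constructed by Choi-Kim-Lee \cite{CKL} and D\'avila-L\'opez-Sire \cite{DLS}, and solutions of bounded energy were classified by Choi-Kim \cite{CK}. Sharp one-peak asymptotics are in \cite{CKL} for the spectral Laplacian, and in the recent work of De Marchis-Ianni-Salda\~na \cite{DIS} for the restricted one. The latter also removes the energy assumption in domains that are symmetric and convex in each coordinate direction.

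These results involve Green's function $G(x,y)=\Gamma(x-y)-H(x,y)$, where $\Gamma$ is the fundamental solution. For distinct points $\bx=(x^1,\dots,x^m)\in\Omega^m$ and $a\in\R^m$, set
\[
M(\bx)_{ij}=\begin{cases}H(x^i,x^i)&\text{if }i=j,\\-G(x^i,x^j)&\text{if }i\ne j,\end{cases}
\qquad F(a,\bx)=\frac12\,a\cdot M(\bx)a .
\]
The works above determine the blow-up rate only if $M$ is invertible at the blow-up points. Our main purpose is to treat the remaining case.

We begin with the classification of \cite{CK}, freed of its energy assumption. Here and below $\sigma=\frac{N-2s}2$ and $\theta=\frac s{2p}$. The energy space $\mh$, the bubbles $w_{\la,\xi}$, their projections $Pw_{\la,\xi}$ and the constants $c_1$, $E$ are defined in Notations.

\begin{thm}\label{thm-1}
Let $u_n\in\mh$ solve \eqref{eq-main} with $\ep=\ep_n\ge0$, where $\ep_n\to0$. Then $\sup_n\|u_n\|_\mh<\infty$, and along a subsequence one of the following occurs.

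\noindent\textnormal{(1)} $u_n$ converges in $\mh$ and uniformly to a solution of \eqref{eq-main} with $\ep=0$.

\noindent\textnormal{(2)} There are $m\ge1$, scales $\la_n^i\to0$ and points $x_n^i\to x_0^i\in\Omega$ $(1\le i\le m)$, with the $x_0^i$ distinct, such that the following holds for $w_n^i=w_{\la_n^i,x_n^i}$ and $\la_n=\la_n^1$. We have $u_n-\sum_iPw_n^i\to0$ in $\mh$ and
\begin{equation}\label{eq-pt}
\Big|u_n-\sum_{i=1}^mw_n^i\Big|\le C\sum_{i=1}^m\big(\la_n+|x-x_n^i|\big)^\theta w_n^i\quad\text{in }\Omega.
\end{equation}
The limits $b_i=\lim(\la_n^i/\la_n)^\sigma\in(0,\infty)$ and $b_0=\lim\ep_n\la_n^{-(N-2s)}\in[0,\infty)$ exist, and $b=(b_1,\dots,b_m)$ and $\bx_0=(x_0^1,\dots,x_0^m)$ satisfy
\begin{equation}\label{eq-crit}
b_i\,(M(\bx_0)b)_i=\frac{E\,b_0}{(p+1)c_1^2}\quad(1\le i\le m),\qquad\nabla_{\bx}F(b,\bx_0)=0.
\end{equation}
\end{thm}

If $b_0=0$, then \eqref{eq-crit} says that the full gradient $\nabla F(b,\bx_0)$ vanishes. To any pair $(b,\bx_0)$ with this property and with all $b_i>0$, we attach the function $\mg=c_1\sum_ib_iG(\cdot,x_0^i)$ and the \emph{renormalized volume}
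\begin{equation}\label{eq-V}
\mv(b,\bx_0)=\lim_{\delta\to0}\bigg[\int_{\Omega\setminus\bigcup_iB(x_0^i,\delta)}\mg^{p+1}dx-\sum_{i=1}^m\int_{|x|>\delta}\big(c_1b_i\Gamma(x)\big)^{p+1}dx\bigg].
\end{equation}
The limit exists and is finite by \eqref{eq-Gexp} below. The next theorem is our main result.

\begin{thm}\label{thm-2}
In case \textnormal{(2)} of Theorem \ref{thm-1}, exactly one of the following holds.

\noindent\textnormal{(a)} $M(\bx_0)$ is positive definite, and $\ep_n/\la_n^{N-2s}\to b_0>0$.

\noindent\textnormal{(b)} $M(\bx_0)$ is nonnegative definite with kernel $\R b$, and
\begin{equation}\label{eq-rate}
\lim_{n\to\infty}\frac{\ep_n}{\la_n^N}=-\frac{2N}{(N-2s)\,mE}\,\mv(b,\bx_0).
\end{equation}
In particular $\mv(b,\bx_0)\le0$.
\end{thm}

\begin{rem}
Consequently no blow-up sequence satisfies $\la_n^N\ll\ep_n\ll\la_n^{N-2s}$. Taking $\ep_n=0$, we also see that solutions of the critical problem can blow up only at pairs $(b,\bx_0)$ where both $\nabla F$ and $\mv$ vanish.
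\end{rem}

Alternative (b) does occur, with a positive limit.

\begin{thm}\label{thm-3}
Consider the restricted fractional Laplacian with $0<s<1$ and $N\ge2$, or the classical Laplacian with $N\ge3$. There is a domain $\Omega$, obtained from a ball by removing finitely many disjoint closed balls, with the following property. For every small $\ep>0$, problem \eqref{eq-main} has a solution $u_\ep$, and these solutions satisfy \eqref{eq-pt} with $m=2$, two distinct limit points, and a common scale $\la_\ep$ such that
\[
\lim_{\ep\to0}\frac{\ep}{\la_\ep^N}\in(0,\infty).
\]
Hence $\log_\ep\la_\ep\to\frac1N$, and $\|u_\ep\|_{L^\infty}$ is of order $\ep^{-\frac{N-2s}{2N}}$ instead of $\ep^{-\frac12}$.
\end{thm}

For comparison we record the earlier result. It is not used in our proofs.

\begin{thmA}[Bahri-Li-Rey \cite{BLR} and Rey \cite{R2} for $s=1$; Choi-Kim \cite{CK} for $s<1$]
Assume that $\ep_n\searrow0$ and $\sup_n\|u_n\|_\mh<\infty$. Along a subsequence, either $u_n$ converges in $\mh$, or it is asymptotic in $\mh$ to a sum of projected bubbles with distinct limit points and comparable scales satisfying \eqref{eq-crit}. The matrix $M(\bx_0)$ is nonnegative definite. If it is positive definite, then $\log_{\ep_n}\la_n^i\to\frac1{N-2s}$.
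\end{thmA}

Choi and Kim \cite[Section 1]{CK} ask whether this last conclusion can fail, and point out that the question is open even for $s=1$. Theorem \ref{thm-3} answers it. K\"onig and Laurain \cite[Section 2]{KL1} leave open the problem of finding a rate formula for $s=1$ and singular $M$. For \eqref{eq-main}, this formula is \eqref{eq-rate}.

The closest results on degenerate blow-up concern equations with a linear term. Frank-K\"onig-Kova\v{r}\'ik \cite{FKK} treat one peak in dimension three. For the three-dimensional Brezis-Nirenberg problem, multi-peak solutions are constructed by Musso-Salazar \cite{MS} and analyzed in \cite{KL1}. For that problem in dimension $N\ge4$, a one-sided bound for singular $M$ is proved in \cite{KL2}.

\medskip
The proofs consist of three steps.

\noindent\textbf{Step 1.} A bound on the total mass $\int_\Omega u_n^{p-\ep_n}$, obtained by moving spheres.

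\noindent\textbf{Step 2.} A second order expansion of a Pohozaev-type identity.

\noindent\textbf{Step 3.} The construction of a domain with $\nabla F=0$ and $\mv<0$.

The bound in Step 1 replaces the concentration-compactness principle and leads to \eqref{eq-pt}. In Step 2 we expand around the exact masses and barycenters of $u_n^{p-\ep_n}$, so that no correction to the bubbles has to be computed. The \L ojasiewicz inequality then shows that the contribution of $F$ is negligible, and \eqref{eq-rate} follows. Step 3 starts from the observation that the maximum of two fundamental solutions has no regular part near either pole and has negative renormalized volume. We approximate this function by means of a Schr\"odinger operator, and then replace the potential by small holes.

\begin{rem}
(1) Step 1 follows known lines. The boundary estimate goes back to \cite{FLN,H}. The interior one is a form of Schoen's Harnack inequality; see \cite{LZ,CK}. Interior energy bounds of this kind appear in \cite{L1,JLX1,JLX2}, so we regard Theorems \ref{thm-2}(b) and \ref{thm-3} as the essentially new results. Kernel forms of the Pohozaev identity are used in \cite{JLX2,DFW}. The idea of using real analyticity to discard the leading term is due to K\"onig-Laurain \cite{KL1,KL2}. Replacing a potential by holes is the classical device of Cioranescu-Murat \cite{CiM}; see \cite{CM} for $s<1$.

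\noindent(2) Two questions are not settled here. If $\mv=0$, then \eqref{eq-rate} gives only $\ep_n=o(\la_n^N)$. For the spectral Laplacian, Theorems \ref{thm-1} and \ref{thm-2} and the existence criterion in Proposition \ref{prop-ex} hold, but we do not construct a domain satisfying that criterion.
\end{rem}

Section \ref{sec-pre} collects the tools. Sections \ref{sec-ms} and \ref{sec-app} carry out Step 1. Section \ref{sec-proof} contains Step 2 and the proofs of Theorems \ref{thm-1} and \ref{thm-2}. Theorem \ref{thm-3} is proved in Section \ref{sec-ex}, with one explicit construction deferred to Appendix \ref{sec-A}.

\medskip
\noindent\textbf{Notations.}

\noindent- We write $q=p-\ep$ and $q_n=p-\ep_n$, and always assume $q\ge\frac{p+1}2$. Note that $\sigma(p+1)=N$, $\sigma p=\sigma+2s$ and $0<\theta<\min\{s,2\sigma\}$.

\noindent- $\Gamma(x)=\gamma|x|^{-2\sigma}$ is the fundamental solution of $(-\Delta)^s$ in $\R^N$. We write $Gf=\int_\Omega G(\cdot,y)f(y)dy$, and similarly $Hf$. Solutions and their right-hand sides are extended by zero outside $\Omega$.

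\noindent- $\mh$ is the form domain of the operator, with $\|u\|_\mh^2=\int_\Omega u(-\Delta)^su$.

\noindent- $w_{\la,\xi}(x)=\alpha\la^\sigma(\la^2+|x-\xi|^2)^{-\sigma}$ and $w=w_{1,0}$, where $\alpha>0$ is chosen so that $w=\Gamma*w^p$. Also $Pw_{\la,\xi}=Gw_{\la,\xi}^p$, $c_1=\int_{\R^N}w^p$ and $E=\int_{\R^N}w^{p+1}$.

\noindent- $\langle y\rangle=1+|y|$ and $e=(1,0,\dots,0)$. We fix a smooth radial nonincreasing function $\chi\ge0$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$.

\noindent- $C$ and $c$ denote positive constants that do not depend on $n$.

\section{Preliminaries on Green's Functions and Bubbles}\label{sec-pre}

\subsection{Green's Functions}
We use the following standard facts; see \cite{CSt,CKL,La,RS}. The function $G$ is symmetric and $0<G(x,y)\le\Gamma(x-y)$. The map $f\mapsto Gf$ is compact from $L^\infty(\Omega)$ to the continuous functions vanishing on $\pa\Omega$, and $\|Gf\|_\mh\le C\|f\|_{L^{(p+1)/p}}$. The solutions of \eqref{eq-main} in $\mh$ are exactly the bounded positive solutions of $u=Gu^q$.

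\begin{lem}\label{lem-H}
The function $H$ is real analytic in $\Omega\times\Omega$. Each derivative $\pa_x^\beta H(x,y)$ is bounded for $x$ in a compact subset of $\Omega$ and $y\in\Omega$.
\end{lem}
\begin{proof}
In the restricted and classical cases, $H(x,y)$ is the average of $\Gamma(x-z)$ over $z\in\R^N\setminus\Omega$ with respect to the $s$-harmonic measure of $y$.

In the spectral case, let $k_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Then $\Gamma=c\int_0^\infty t^{s-1}k_t\,dt$, and $G$ is the same integral of the Dirichlet heat kernel. Let $\tau$ and $Z\in\pa\Omega$ be the exit time and exit point of Brownian motion started at $y$. Hunt's formula for the Dirichlet heat kernel gives
\[
H(x,y)=c\,\mathbb E_y\int_0^\infty(t+\tau)^{s-1}k_t(x-Z)\,dt .
\]

Suppose $\dist(x,\pa\Omega)\ge d$, $z\notin\Omega$ and $|\zeta|\le d/2$. Then $\operatorname{Re}\sum_j(x_j+i\zeta_j-z_j)^2\ge3d^2/4$. Since $(t+\tau)^{s-1}\le t^{s-1}$ and $N>2s$, in all cases $H(\cdot,y)$ extends holomorphically to such points $x+i\zeta$, with a bound independent of $y\in\Omega$. Cauchy's estimates give $|\pa_x^\beta H|\le C^{|\beta|+1}\beta!$ locally in $x$, and by symmetry the same holds in $y$. Separate analyticity with such locally uniform bounds implies joint analyticity \cite{B}.
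\end{proof}

\subsection{The Extension}\label{subsec-ext}
Let $u$ solve \eqref{eq-main}. If $s<1$, put $\mathbb X=\R^N\times[0,\infty)$ and identify $\R^N$ with $\R^N\times\{0\}$. Let $U$ be the $s$-harmonic extension of $u$ \cite{CS,ST}; in the spectral case it is extended by zero outside $\Omega\times[0,\infty)$. If $s=1$, put $\mathbb X=\R^N$ and $U=u$.

Then $U$ is continuous on $\mathbb X$ and $0\le U\le\max u$. The relatively open set $\md=\{U>0\}$ is $\Omega\times[0,\infty)$ in the spectral case, $\Omega\cup\{t>0\}$ in the restricted case, and $\Omega$ in the classical case. Let $\mathcal E(U,\phi)$ be the suitably normalized form $\int t^{1-2s}\nabla U\cdot\nabla\phi$, without the weight if $s=1$. For $\phi$ of finite energy with compact support in $\md$,
\begin{equation}\label{eq-weak}
\mathcal E(U,\phi)=\int_\Omega u^q\phi\,dx,\qquad\|\phi\|_{L^{p+1}(\R^N)}^2\le C\mathcal E(\phi,\phi).
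\end{equation}
A nonnegative $\mathcal E$-supersolution on a connected, relatively open subset of $\mathbb X$ is either zero or positive everywhere, including at $t=0$; see \cite{CaS}.

\subsection{The Bubbles}
The bounded positive solutions of $v=\Gamma*v^p$ are the bubbles \cite{CLO,L2}. The solutions of $\phi=p\Gamma*(w^{p-1}\phi)$ with $|\phi|\le Cw$ are the linear combinations of $Z_0=y\cdot\nabla w+\sigma w$ and $Z_j=\pa_jw$, $1\le j\le N$ \cite{BE,DDS}.

Let $Y$ and $Y'$ be the spaces of functions on $\R^N$ with norms $\|\langle y\rangle^{2\sigma-\theta}v\|_{L^\infty}$ and $\|\langle y\rangle^{N+s}v\|_{L^\infty}$. We have
\begin{equation}\label{eq-conv}
\Gamma*|g|\le C\|g\|_{Y'}\langle y\rangle^{-2\sigma}.
\end{equation}
Together with local H\"older estimates, this shows that $\Gamma*:Y'\to Y$ is compact. Since $(2\sigma-\theta)p>N+s$, for small $\ep$ the map $v\mapsto v_+^{p-\ep}$ is $C^1$ from $Y$ to $Y'$. Its derivative is jointly continuous in $(\ep,v)$, and $\|v_+^{p-\ep}-v_+^p\|_{Y'}\le C\ep$ on bounded sets. On $Y\times\R^{N+1}$ define
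\[
\ms(v,\kappa)=\Big(v-\Gamma*\Big(v_+^p+\sum_j\kappa_j\chi Z_j\Big),\ \Big(\int(v-w)\chi Z_j\Big)_j\Big).
\]

\begin{lem}\label{lem-S}
$\ms'(w,0)$ is an isomorphism of $Y\times\R^{N+1}$. In particular, $\|v-w\|_Y\le C\|\ms(v,0)\|$ for $v$ near $w$. The same holds for functions even in $y_2,\dots,y_N$ if only $j=0,1$ are retained.
\end{lem}
\begin{proof}
The operator is a compact perturbation of the identity. Let $(\phi,\kappa)$ lie in its kernel. Integrating the first component against $pw^{p-1}Z_k$ gives $\sum_j\kappa_j\int\chi Z_jZ_k=0$. The matrix $(\int\chi Z_jZ_k)$ is diagonal and positive, so $\kappa=0$. By \eqref{eq-conv}, $|\phi|\le Cw$. Hence $\phi$ is a combination of the $Z_j$, and the second component gives $\phi=0$.
\end{proof}

\subsection{A Pohozaev-Type Identity}
For $X\in C_c^\infty(\Omega;\R^N)$ put $D_X=X\cdot\nabla+\frac\sigma N\dv X$. Letting $D_X$ act in each variable of $G$, we obtain the symmetric kernel
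\begin{equation}\label{eq-K}
\begin{aligned}
K_X(x,y)&=(D_X^x+D_X^y)G(x,y)\\
&=\sigma\Gamma(x-y)\Big[\frac{\dv X(x)+\dv X(y)}N-2\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Big]-(D_X^x+D_X^y)H(x,y).
\end{aligned}
\end{equation}
The bracket and the last term are bounded by $C\|X\|_{C^1}$ for $X$ supported in a fixed compact set. The bracket vanishes if $x$ and $y$ lie in a ball on which $X(x)=\tau x+v$, with $\tau\in\R$ and $v\in\R^N$. Set $Q_X(f)=\frac12\iint K_X(x,y)f(x)f(y)\,dxdy$.

\begin{lem}\label{lem-poh}
Let $u$ be bounded and $u=Gf$, where $f=u_+^q+\omega$ and $\omega\in C_c^\infty(\Omega)$. Then
\begin{equation}\label{eq-poh}
Q_X(f)+\frac{\ep}{(p+1)(q+1)}\int_\Omega u_+^{q+1}\dv X=\int_\Omega\omega\,D_Xu .
\end{equation}
\end{lem}
\begin{proof}
Lemma \ref{lem-H} and repeated use of the H\"older estimates for Riesz potentials give $u,f\in C^1(\Omega)$. We claim that $\int fD_Xu=Q_X(f)$. If $\Gamma$ is replaced in $G$ by $\gamma(|x|^2+\delta^2)^{-\sigma}$, this follows by symmetrizing in $x$ and $y$. Now let $\delta\to0$. On the left we first move the derivative onto $fX$, and on the right the kernels are dominated by $C\Gamma(x-y)$. This proves the claim. Finally, $\int u_+^qD_Xu=(\frac1{p+1}-\frac1{q+1})\int u_+^{q+1}\dv X$.
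\end{proof}

\section{Moving Spheres and the Total Mass Bound}\label{sec-ms}
Let $u$ solve \eqref{eq-main}. For a center $y\in\R^N$ and $\mu>0$, put
\[
U_\mu(z)=\Big(\frac\mu{|z-y|}\Big)^{2\sigma}U\Big(y+\frac{\mu^2(z-y)}{|z-y|^2}\Big),\qquad u_\mu=U_\mu|_{\R^N}.
\]
The following comparison will be used both at the boundary and in the interior.

\begin{lem}\label{lem-ms}
Let $0<\bar\mu<R\le\infty$, $A_\mu=\{z\in\mathbb X:\mu<|z-y|<R\}$ and $\Sigma_\mu=A_\mu\cap\{U_\mu>0\}$. Suppose that for every $\mu\in(0,\bar\mu]$:

\noindent\textnormal{(i)} $\Sigma_\mu\subset\md$;

\noindent\textnormal{(ii)} $U_\mu\le U$ on $\{|z-y|=R\}$, if $R<\infty$;

\noindent\textnormal{(iii)} $U_\mu\not\equiv U$ on each component of $\Sigma_\mu$.

\noindent Then $U_\mu\le U$ in $A_\mu$ for every $\mu\in(0,\bar\mu]$.
\end{lem}
\begin{proof}
By conformal invariance, $U_\mu$ satisfies the equation in \eqref{eq-weak} on $\Sigma_\mu$, with right-hand side $(\mu/|x-y|)^{2\sigma\ep}u_\mu^q\le u_\mu^q$. Let $L=\max u$ and $O_\mu=\{x\in\Omega\cap A_\mu:u_\mu>u\}$. In $A_\mu$ we have $U_\mu\le L(\mu/|z-y|)^{2\sigma}\le L$. So for $\eta>0$, the function $(U_\mu-U-\eta)_+1_{A_\mu}$ has compact support in $\Sigma_\mu$. We test both equations with it and let $\eta\to0$. For $\phi=(U_\mu-U)_+1_{A_\mu}$ this gives
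\[
c\|\phi\|_{L^{p+1}(\R^N)}^2\le\mathcal E(\phi,\phi)\le qL^{q-1}\int_{O_\mu}\phi^2\le qL^{q-1}|O_\mu|^{2s/N}\|\phi\|^2_{L^{p+1}(\R^N)}.
\]
Thus the desired inequality holds whenever $|O_\mu|$ is small enough. This is the case for small $\mu$, because $u_\mu\to0$ pointwise as $\mu\to0$.

If the inequality holds for $\mu_0$, then the strong maximum principle and (iii) give $u_{\mu_0}<u$ in $\Omega\cap A_{\mu_0}$. Hence $|O_\mu|\to0$ as $\mu\to\mu_0$. The set of $\mu$ for which the inequality holds is therefore nonempty, open and closed in $(0,\bar\mu]$.
\end{proof}

\begin{lem}\label{lem-bd}
There are a compact set $\Omega_0\subset\Omega$ and a constant $C$ such that every solution satisfies
\[
\sup_{\Omega\setminus\Omega_0}u^q\le C\int_{\Omega_0}u^q\le C.
\]
Moreover, on each compact subset of $\Omega$ we have $u\ge c\int_\Omega u^q$, with $c>0$ independent of $u$ and $\ep$.
\end{lem}
\begin{proof}
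Choose $r$ so that $\Omega$ satisfies the interior and exterior ball conditions with radius $4r$. Consider centers $y$ with $d(y):=\dist(y,\Omega)\in[r,3r]$. By the exterior ball condition, the cap $\overline\Omega\cap\overline{B(y,d(y)+\delta)}$ shrinks to the nearest boundary point as $\delta\to0$, uniformly in $y$. On the cap, $(x-y)/|x-y|$ is then close to the inner normal. We can therefore fix a small $\delta\in(0,r/2)$ such that
\begin{equation}\label{eq-seg}
x+l\frac{x-y}{|x-y|}\in\Omega\quad\text{for all $x$ in the cap and }0<l\le3\delta.
\end{equation}

We check the hypotheses of Lemma \ref{lem-ms} with $R=\infty$ and $\bar\mu=d(y)+\delta$. Take a point of $\mathbb X$ with $|z-y|<\mu$ whose horizontal component lies in $\overline\Omega$. Inversion moves this component away from $y$ by a positive distance of at most $\bar\mu^2/d(y)-d(y)\le3\delta$. By \eqref{eq-seg}, the image lies in $\md$. This proves (i).

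In the spectral and classical cases $\Sigma_\mu$ is bounded. In the closure of a component, take a point farthest from $y$. There $U_\mu=0$, while $U>0$ by the previous paragraph. In the restricted case $\Sigma_\mu$ is connected and dense in $A_\mu$, and $u_\mu=0<u$ at points of $\Omega$ whose distance from $\pa\Omega$ exceeds $4\delta$. This proves (iii).

Lemma \ref{lem-ms} now shows that $l\mapsto l^\sigma u(y+l\mathbf v)$ is nondecreasing on $(0,d(y)+\delta]$ for every unit vector $\mathbf v$.

Let $x\in\Omega$ with $\dist(x,\pa\Omega)<\delta/4$, and let $\mathbf n$ be the inner normal at its nearest boundary point. If $|\mathbf v-\mathbf n|\le\delta/(8r)$, then $y=x-2r\mathbf v$ satisfies $|d(y)-2r|\le\delta/2$. Hence $u(x)\le Cu(x+l\mathbf v)$ for $\delta/4\le l\le\delta/2$. These points fill a subset of fixed measure of $\Omega_0=\{x\in\Omega:\dist(x,\pa\Omega)\ge\delta/8\}$. This proves the first inequality.

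On compact sets $G\ge c$, so $u\ge c\int_{\Omega_0}u^q\ge c\int_\Omega u^q$ there. Finally, $\int_{\Omega_0}u^q\ge c(\int_{\Omega_0}u^q)^q$ gives the second inequality.
\end{proof}

From here to the end of Section \ref{sec-app}, let $u_n$ be as in Theorem \ref{thm-1} with $L_n=\max u_n\to\infty$. We pass to subsequences freely. Put
\[
\ell_n=L_n^{-\frac{q_n-1}{2s}},\qquad\tilde u_n(y)=L_n^{-1}u_n(\ell_ny),
\]
so that $0\le\tilde u_n\le1$ and $\tilde u_n\le\Gamma*\tilde u_n^{q_n}$.

\begin{lem}\label{lem-lim}
If $\liminf\tilde u_n(y_n)>0$, then $\ell_ny_n\in\Omega_0$ for large $n$, and a subsequence of $v_n=\tilde u_n(y_n+\cdot)$ converges locally uniformly to a bubble $v\le1$. Moreover $\int v^p\ge c_1\alpha$.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{lem-bd}. By Lemmas \ref{lem-H} and \ref{lem-bd}, $v_n=\Gamma*v_n^{q_n}+O(L_n^{-1})$ on bounded sets.

The potential of $v_n^{q_n}1_{B(0,R)}$ is uniformly H\"older continuous. The potential of the remaining part is at most $2$ at the origin, so its gradient is at most $C/R$ on $B(0,R/2)$. Hence a subsequence converges locally uniformly to some $v\not\equiv0$. Letting $R\to\infty$, we find $v=\Gamma*v^p+c_0$ with a constant $c_0\ge0$. Finiteness of $\Gamma*v^p$ forces $c_0=0$. Thus $v=w_{\Lambda,\xi}$ for some $\Lambda$ and $\xi$, and $v\le1$ gives $\int v^p=c_1\Lambda^\sigma\ge c_1\alpha$.
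\end{proof}

\begin{prop}\label{prop-mass}
We have $\int_{\R^N}\tilde u_n^{q_n}\le C$.
\end{prop}
\begin{proof}
The integral equals $J_n/(L_n\ell_n^{2\sigma})$, where $J_n=\int_\Omega u_n^{q_n}$. Suppose that it tends to infinity. Let $x_n\in\Omega_0$ be a maximum point of $u_n$, and let $3R=\dist(\Omega_0,\pa\Omega)$.

By Lemma \ref{lem-bd}, $u_n\ge cJ_n$ on $B(x_n,2R)$. It follows that $U_n\ge cJ_n$ on $\{|z-x_n|=R\}$. For $s<1$, this is seen by comparison in the half-ball of radius $2R$ with a multiple of a fixed solution of $\dv(t^{1-2s}\nabla\,\cdot)=0$, which vanishes on the spherical boundary and equals $\chi((x-x_n)/R)$ on the flat one.

Fix $\Lambda>0$. On $\{|z-x_n|=R\}$ we have $(U_n)_\mu\le L_n(\Lambda\ell_n/R)^{2\sigma}<U_n$ for $\mu\le\Lambda\ell_n$ and large $n$. So Lemma \ref{lem-ms} applies with center $x_n$ and $\bar\mu=\Lambda\ell_n$. The bubble $v=\lim\tilde u_n(x_n/\ell_n+\cdot)$ therefore satisfies
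\[
(\Lambda/|y|)^{2\sigma}v(\Lambda^2y/|y|^2)\le v(y)\quad\text{for }|y|>\Lambda .
\]
Since $v(0)=1$, this gives $\Lambda^{2\sigma}\le\lim_{|y|\to\infty}|y|^{2\sigma}v(y)$, which is false for large $\Lambda$.
\end{proof}

\section{Application of the Total Mass Bound}\label{sec-app}
Select successively sequences $y_n^1,y_n^2,\dots$ with $\liminf\tilde u_n(y_n^i)>0$ and $|y_n^i-y_n^j|\to\infty$ for $i\ne j$. By Lemma \ref{lem-lim} and Proposition \ref{prop-mass}, the selection stops after $m\ge1$ steps. After bounded shifts of the $y_n^i$, we have $\tilde u_n(y_n^i+\cdot)\to w_{\Lambda_i,0}$ locally uniformly, and
\begin{equation}\label{eq-far}
\tilde u_n(y_n)\to0\quad\text{whenever}\quad D_n(y_n):=\min_i\langle y_n-y_n^i\rangle\to\infty.
\end{equation}
Put $x_n^i=\ell_ny_n^i$. We may assume $x_n^i\to x_0^i\in\Omega_0$.

\begin{lem}\label{lem-decay}
We have $\tilde u_n\le CD_n^{-2\sigma}$.
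\end{lem}
\begin{proof}
Let $D_n^{2\sigma}\tilde u_n$ attain its maximum at $y_n$, and suppose that this maximum tends to infinity. Then $D_n(y_n)\to\infty$, so $\eta_n=\tilde u_n(y_n)\to0$ by \eqref{eq-far}. For fixed $A>0$, the radius $r_n=A\eta_n^{-1/(2\sigma)}$ is $o(D_n(y_n))$. Hence $\tilde u_n\le2\eta_n$ on $B(y_n,r_n)$. Splitting $\Gamma*\tilde u_n^{q_n}(y_n)$ at this ball and using Proposition \ref{prop-mass}, we get
\[
\eta_n\le Cr_n^{2s}\eta_n^{q_n}+Cr_n^{-2\sigma}=CA^{2s}\eta_n^{q_n-s/\sigma}+CA^{-2\sigma}\eta_n .
\]
Since $q_n-s/\sigma\to1+s/\sigma>1$, this is impossible when $A$ is large.
\end{proof}

\begin{lem}\label{lem-sep}
The points $x_0^i$ are distinct, and $\ep_n\le C\ell_n^{2\sigma}$.
\end{lem}
\begin{proof}
Let $g_n=u_n^{q_n}/(L_n\ell_n^{2\sigma})=\ell_n^{-N}\tilde u_n^{q_n}(\cdot/\ell_n)$. By Lemma \ref{lem-decay},
\begin{equation}\label{eq-g0}
g_n(x)\le C\sum_i\ell_n^{-N}\big\langle(x-x_n^i)/\ell_n\big\rangle^{-N-s}.
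\end{equation}
Suppose that the smallest mutual distance, say $d_n=|x_n^1-x_n^2|$, tends to zero. Recall that $d_n/\ell_n\to\infty$. Take $X_n=\chi(4(x-x_n^1)/d_n)(x-x_n^1)$, which is bounded in $C^1$. By Lemma \ref{lem-decay},
\begin{equation}\label{eq-div}
\int u_n^{q_n+1}\dv X_n=L_n^2\ell_n^{2\sigma}(NE+o(1)).
\end{equation}
So \eqref{eq-poh} gives $Q_{X_n}(g_n)\le0$ for large $n$.

Choose radii $r_n$ with $r_n/d_n\to0$ sufficiently slowly, and let $g_n'$ be the part of $g_n$ outside the balls $B_n^i=B(x_n^i,r_n)$. By \eqref{eq-g0}, $\|g_n'\|_{L^1}+d_n^N\|g_n'\|_{L^\infty}\to0$. Hence $\|\Gamma*g_n'\|_{L^\infty}=o(d_n^{-2\sigma})$, and $g_n'$ contributes $o(d_n^{-2\sigma})$ to $Q_{X_n}(g_n)$. The term with $H$ in \eqref{eq-K} contributes $O(1)$. On $B_n^i\times B_n^j$, the bracket in \eqref{eq-K} is $1+o(1)$ if exactly one of $i,j$ equals $1$, and is zero otherwise. Since $\int_{B_n^i}g_n\ge c$, we obtain $Q_{X_n}(g_n)\ge cd_n^{-2\sigma}>0$. This is a contradiction.

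Now define $X_n$ with a small fixed number in place of $d_n$. The kernel $K_{X_n}$ is bounded when one variable is near some $x_0^i$, and $g_n$ is bounded away from these points. Thus $|Q_{X_n}(g_n)|\le C$. Since \eqref{eq-div} still holds, \eqref{eq-poh} gives $\ep_nL_n^2\ell_n^{2\sigma}\le CL_n^2\ell_n^{4\sigma}$.
\end{proof}

It follows that $\ell_n^{\ep_n}\to1$ and $L_n\ell_n^\sigma\to1$. With $\la_n^i=\Lambda_i\ell_n$, we thus have $u_n\le C\sum_iw_n^i$, and $(\la_n^i)^\sigma u_n(x_n^i+\la_n^i\,\cdot)\to w$ locally uniformly. Fix $r>0$ so that the balls $B(x_0^i,5r)$ are disjoint and contained in $\Omega$, and put $B_i=B(x_0^i,r)$.

\begin{lem}\label{lem-pt}
After changing $\la_n^i$ and $x_n^i$ by $o(\la_n)$, estimate \eqref{eq-pt} holds.
\end{lem}
\begin{proof}
Let $v_n=(\la_n^i)^\sigma(u_n1_{B_i})(x_n^i+\la_n^i\,\cdot)$. The maps
\[
(\mu,\xi)\mapsto\Big(\int\big(\mu^\sigma v_n(\xi+\mu y)-w(y)\big)\chi Z_j\,dy\Big)_{0\le j\le N}
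\]
converge uniformly near $(1,0)$ to a map with a nondegenerate zero at $(1,0)$. By degree theory, they have zeros tending to $(1,0)$. So we may assume $\int(v_n-w)\chi Z_j=0$ for all $j$. Since $v_n\le Cw$, we have $v_n\to w$ in $Y$.

The function $u_n1_{B_i}-\Gamma*(u_n^{q_n}1_{B_i})$ is $O(w_n^i)$ outside $B_i$. In $B_i$ it equals $\Gamma*(u_n^{q_n}1_{\Omega\setminus B_i})-Hu_n^{q_n}=O(\la_n^\sigma)$. After rescaling, this gives
\[
\big\|v_n-(\la_n^i)^{\sigma\ep_n}\Gamma*v_n^{q_n}\big\|_Y\le C\la_n^\theta .
\]
Since $\ep_n|\log\la_n|\le C\la_n^\theta$, we get $\|\ms(v_n,0)\|\le C\la_n^\theta$. Lemma \ref{lem-S} yields $|v_n-w|\le C(\la_n\langle y\rangle)^\theta w$. This gives \eqref{eq-pt} in $B_i$. Outside these balls, \eqref{eq-pt} follows from $u_n\le C\sum_iw_n^i$.
\end{proof}

\section{Proof of the Classification Theorems}\label{sec-proof}
The expansion in this section will also be applied to approximate solutions, so we work in the following setting.

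\smallskip
\noindent\textbf{(B)} $\la_n=\la_n^1\to0$, $(\la_n^i/\la_n)^\sigma\to b_i\in(0,\infty)$, the $x_n^i$ converge to distinct points $x_0^i\in\Omega$, and $\beta_n:=\ep_n\la_n^{-2\sigma}\ge0$ is bounded. The functions $u_n$ satisfy \eqref{eq-pt} and $u_n=Gf_n$, where
\[
f_n=(u_n)_+^{q_n}+\omega_n,\qquad\omega_n\in C_c^\infty(\Omega),\qquad|\omega_n|\le C\la_n^\theta\sum_i(w_n^i)^p .
\]

Let $r$ and $B_i$ be as before, and now set $g_n=\la_n^{-\sigma}f_n$. From \eqref{eq-pt} and $\ep_n|\log\la_n|\le C\la_n^\theta$, we have $|g_n|\le C\la_n^{2s}$ outside $\bigcup_iB_i$, and
\begin{equation}\label{eq-g}
\big|g_n-\la_n^{-\sigma}(w_n^i)^p\big|\le C\la_n^{2s}\big(\la_n+|x-x_n^i|\big)^{\theta-N-2s}\quad\text{in }B_i .
\end{equation}
Define the masses and barycenters
\[
a_n^i=\int_{B_i}g_n,\qquad\xi_n^i=\frac1{a_n^i}\int_{B_i}xg_n .
\]
By \eqref{eq-g} and the radial symmetry of $w_n^i$,
\begin{equation}\label{eq-bary}
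a_n^i\to c_1b_i,\qquad|\xi_n^i-x_n^i|\le C\big(\la_n^{1+\theta}+\la_n^{2s}|\log\la_n|\big)=o(\la_n^s).
\end{equation}
Also $\la_n^{-\sigma}u_n=Gg_n\to\mg$ away from the points $x_0^i$. Hence
\begin{equation}\label{eq-out}
\la_n^{-2s}g_n\to\mg^p\quad\text{at every point of }\Omega\setminus\{x_0^1,\dots,x_0^m\}.
\end{equation}

Near $x_0^i$ write $\mg=\Gamma_i+T_i$, where $\Gamma_i=c_1b_i\Gamma(\cdot-x_0^i)$ and $T_i$ is smooth. Then
\begin{equation}\label{eq-T}
T_i(x_0^i)=-c_1\pa_{a_i}F(b,\bx_0),\qquad b_i\nabla T_i(x_0^i)=-c_1\nabla_{x^i}F(b,\bx_0).
\end{equation}
If $\nabla F(b,\bx_0)=0$, then $T_i=O(|x-x_0^i|^2)$, and therefore
\begin{equation}\label{eq-Gexp}
\mg^{p+1}=\Gamma_i^{p+1}+(p+1)\Gamma_i^pT_i+O(1),\qquad\Gamma_i^pT_i=O(|x-x_0^i|^{2-2s-N}).
\end{equation}
The term $\Gamma_i^pT_i$ is integrable if $s<1$. If $s=1$, it has zero mean on small spheres about $x_0^i$, because $T_i$ is harmonic. Thus the limit \eqref{eq-V} exists.

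We use the vector fields
\begin{equation}\label{eq-X}
X=\sum_{i=1}^m\chi\Big(\frac{x-x_0^i}{2r}\Big)\big(\tau_i(x-x_0^i)+v_i\big),\qquad\tau_i\in\R,\ v_i\in\R^N,
\end{equation}
and denote by $X_*$ the one with all $\tau_i=1$ and all $v_i=0$.

\begin{prop}\label{prop-exp}
Assume \textnormal{(B)}, and let $X$ be as in \eqref{eq-X}. Then
\begin{equation}\label{eq-exp}
\begin{aligned}
\la_n^{-2\sigma}\int\omega_nD_Xu_n={}&-\sum_i\big(\sigma\tau_ia_n^i\,\pa_{a_i}F+X(\xi_n^i)\cdot\nabla_{x^i}F\big)(a_n,\xi_n)\\
&+\beta_n\Big(\frac{\sigma E}{p+1}\sum_i\tau_i+o(1)\Big)+\la_n^{2s}\mathcal R_n(X),
\end{aligned}
\end{equation}
where $\mathcal R_n(X)$ is bounded. If $\nabla F(b,\bx_0)=0$, then $\mathcal R_n(X_*)\to\sigma\mv(b,\bx_0)$.
\end{prop}
\begin{proof}
\textsc{Step 1.} By \eqref{eq-K} and Lemma \ref{lem-H}, $K_X$ extends smoothly to $\overline{B_i}\times\Omega$, and all its $x$-derivatives are bounded there. Let $\mu_n=\sum_ia_n^i\delta_{\xi_n^i}$. By the definitions of $K_X$ and $F$, the first sum on the right of \eqref{eq-exp}, with its sign, is exactly $Q_X(\mu_n)$. Also $\int(u_n)_+^{q_n+1}\dv X\to NE\sum_i\tau_i$ by \eqref{eq-pt}. Hence \eqref{eq-poh} gives \eqref{eq-exp} with
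\[
\la_n^{2s}\mathcal R_n(X)=Q_X(g_n)-Q_X(\mu_n)=\langle g_n-\mu_n,\phi_n\rangle,\qquad\phi_n(x)=\frac12\langle g_n+\mu_n,K_X(x,\cdot)\rangle .
\]
The functions $\phi_n$ are uniformly bounded in $\Omega$ and in $C^4(\overline{B_i})$. They converge pointwise, and hence in $C^3(\overline{B_i})$, to $\phi=c_1\sum_jb_jK_X(\cdot,x_0^j)$. If $s=1$, they are harmonic in $B_i$, because $D_X$ preserves harmonic functions there.

\medskip\noindent\textsc{Step 2.} Let $\Pi_n^i$ be the first order Taylor polynomial of $\phi_n$ at $x_n^i$, and $\Pi^i$ that of $\phi$ at $x_0^i$. By the choice of $a_n^i$ and $\xi_n^i$, we have $\int_{B_i}g_n\Pi_n^i=a_n^i\Pi_n^i(\xi_n^i)$. By \eqref{eq-bary}, $(\phi_n-\Pi_n^i)(\xi_n^i)=o(\la_n^{2s})$. Therefore
\begin{equation}\label{eq-R}
\mathcal R_n(X)=\la_n^{-2s}\int_\Omega g_n\Big(\phi_n-\sum_i1_{B_i}\Pi_n^i\Big)+o(1).
\end{equation}

If $s<1$, the ball $B(x_n^i,\delta)$ contributes at most $C\int_{|x|<\delta}|x|^{2-N-2s}dx=C\delta^{2-2s}$ to \eqref{eq-R}. If $s=1$, then $\phi_n-\Pi_n^i$ is harmonic and vanishes at $x_n^i$, so its integral against $(w_n^i)^p$ over this ball is zero. By \eqref{eq-g}, the contribution is then at most $C\delta^\theta$.

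Outside these balls we use \eqref{eq-out} and dominated convergence. With $\Omega_\delta=\Omega\setminus\bigcup_iB(x_0^i,\delta)$, we conclude that the following limits exist, are finite and agree:
\begin{equation}\label{eq-R2}
\lim_{n\to\infty}\mathcal R_n(X)=\lim_{\delta\to0}\int_{\Omega_\delta}\mg^p\Big(\phi-\sum_i1_{B_i}\Pi^i\Big).
\end{equation}

\medskip\noindent\textsc{Step 3.} Let $X=X_*$ and $\nabla F(b,\bx_0)=0$. Since $X_*(x_0^j)=0$ and $\dv X_*(x_0^j)=N$, we have $\phi=D_{X_*}\mg+\sigma\mg$. In $B_i$ this equals $(x-x_0^i)\cdot\nabla T_i+2\sigma T_i$, so $\Pi^i=0$. Moreover $\mg^pD_{X_*}\mg=\frac\sigma N\dv(\mg^{p+1}X_*)$. Thus
\[
\int_{\Omega_\delta}\mg^p\phi=\sigma\Big[\int_{\Omega_\delta}\mg^{p+1}-\sum_i\frac\delta N\int_{\pa B(x_0^i,\delta)}\mg^{p+1}dS\Big].
\]
By \eqref{eq-Gexp} and the comments following it, replacing $\mg$ by $\Gamma_i$ in the boundary terms costs $o(1)$ as $\delta\to0$. Since $\Gamma_i^{p+1}$ is homogeneous of degree $-2N$ about $x_0^i$,
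\[
\frac\delta N\int_{\pa B(x_0^i,\delta)}\Gamma_i^{p+1}dS=\int_{|x-x_0^i|>\delta}\Gamma_i^{p+1}dx .
\]
So the limit \eqref{eq-R2} equals $\sigma\mv(b,\bx_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Suppose first that $L_n=\max u_n$ is bounded. From $u_n=Gu_n^{q_n}$ we get $L_n\le CL_n^{q_n}$, so $L_n\ge c$. The compactness of $G$ then gives alternative (1).

Otherwise we may assume $L_n\to\infty$. By Section \ref{sec-app}, (B) holds with $\omega_n=0$, and we may assume $\beta_n\to b_0$. By \eqref{eq-pt}, $u_n^{q_n}-\sum_i(w_n^i)^p\to0$ in $L^{(p+1)/p}(\Omega)$. Hence $u_n-\sum_iPw_n^i\to0$ in $\mh$. Also $\|u_n\|_\mh^2=\int u_n^{q_n+1}\to mE$. Passing to the limit in \eqref{eq-exp} for all $\tau_i$ and $v_i$ gives \eqref{eq-crit}.

Every subsequence thus has a further subsequence of bounded energy, so the whole sequence has bounded energy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
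For $M=M(\bx_0)$ and $\eta\in\R^m$,
\[
\eta\cdot M\eta=\sum_i\frac{(Mb)_i}{b_i}\eta_i^2+\sum_{i<j}G(x_0^i,x_0^j)b_ib_j\Big(\frac{\eta_i}{b_i}-\frac{\eta_j}{b_j}\Big)^2 .
\]
By \eqref{eq-crit}, $M$ is positive definite if $b_0>0$, and is nonnegative definite with kernel $\R b$ if $b_0=0$.

Let $b_0=0$. Then $F$ and $\nabla F$ vanish at $(c_1b,\bx_0)=\lim(a_n,\xi_n)$. We apply \eqref{eq-exp} with $\omega_n=0$, first to the translations and then to the dilations. This gives
\[
|\nabla F(a_n,\xi_n)|\le C(\beta_n+\la_n^{2s}).
\]
By Lemma \ref{lem-H}, $F$ is real analytic. The \L ojasiewicz inequality \cite{Lo} states that near a zero of a real analytic function $F$ one has $|F|^\vartheta\le C|\nabla F|$ for some $\vartheta\in(0,1)$. Therefore $F(a_n,\xi_n)=o(\beta_n+\la_n^{2s})$.

Now take $X=X_*$. Since $\sum_ia_i\pa_{a_i}F=2F$ and $X_*(\xi_n^i)\to0$, the first sum in \eqref{eq-exp} is $o(\beta_n+\la_n^{2s})$. We are left with
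\[
\beta_n\Big(\frac{mE}{p+1}+o(1)\Big)+\la_n^{2s}\big(\mv(b,\bx_0)+o(1)\big)=0 .
\]
As $\beta_n\la_n^{-2s}=\ep_n\la_n^{-N}$, this is \eqref{eq-rate}.
\end{proof}

\section{Solutions with the Second Blow-Up Rate}\label{sec-ex}
We call a set or a function \emph{symmetric} if it is invariant under the reflection of each coordinate. The extension is no longer needed, and $t$ now denotes a position on the $x_1$-axis. For a symmetric domain $\Omega$ and $t>0$ with $te\in\Omega$, put
\[
\rho(t)=H(te,te)-G(te,-te),\qquad\text{so that}\quad F\big((a,a),(te,-te)\big)=a^2\rho(t).
\]
By symmetry, $\rho(t)=\rho'(t)=0$ is equivalent to $\nabla F((1,1),(te,-te))=0$.

\subsection{An Existence Criterion}
The result of this subsection holds for all three operators.

\begin{prop}\label{prop-ex}
Let $\Omega$ be symmetric. Suppose that
\begin{equation}\label{eq-hyp}
\rho(t_*)=\rho'(t_*)=0,\qquad\rho''(t_*)\ne0,\qquad\mv_*:=\mv\big((1,1),(t_*e,-t_*e)\big)<0 .
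\end{equation}
Then for every small $\ep>0$, problem \eqref{eq-main} has a solution satisfying \eqref{eq-pt} with the two bubbles $w_{\la_\ep,\pm t_\ep e}$. Here $t_\ep\to t_*$ and $\ep/\la_\ep^N\to d_*:=-(p+1)\mv_*/(2E)$.
\end{prop}
\begin{proof}
For $(d,\eta)\in\mathcal Q=[d_*/2,2d_*]\times[-1,1]$, set $\la=(\ep/d)^{1/N}$ and $t=t_*+\la^s\eta$.

\medskip\noindent\textsc{Step 1.} We solve the equation up to two multipliers. Let $\Omega^+=\Omega\cap\{x_1>0\}$, and let $\bar x$ be the reflection of $x$ in $\{x_1=0\}$. Put $G^+(x,x')=G(x,x')+G(x,\bar x')$ on $\Omega^+\times\Omega^+$, and $G^+=0$ elsewhere. Let $\mathcal K$ be the integral operator with kernel
\[
k(y,z)=\la^{2\sigma}G^+(te+\la y,te+\la z).
\]
Then $0\le k\le2\Gamma(y-z)$. By Lemma \ref{lem-H}, $|k(y,z)-\Gamma(y-z)|\le C\la^{2\sigma}$ for $|y|\le r/\la$ and all $z$. Using \eqref{eq-conv} for $|y|>r/\la$, we get $\|\mathcal K-\Gamma*\|_{Y'\to Y}\le C\la^\theta$.

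For $v\in Y$ even in $y_2,\dots,y_N$ and $\kappa\in\R^2$, consider the system
\begin{equation}\label{eq-proj}
v=\mathcal K\big(\la^{\sigma\ep}v_+^q+\kappa_0\chi Z_0+\kappa_1\chi Z_1\big),\qquad\int(v-w)\chi Z_j=0\quad(j=0,1).
\end{equation}
The pair $(w,0)$ solves it up to an error $O(\la^\theta)$. On a small fixed ball about $(w,0)$ and for small $\ep$, its linearization is uniformly close to $\ms'(w,0)$. By Lemma \ref{lem-S} and the contraction principle, \eqref{eq-proj} has a unique solution in the closed ball, and $\|v-w\|_Y+|\kappa|\le C\la^\theta$.

Define symmetric functions $u$ and $\omega$ on $\Omega$ by
\[
u(te+\la y)=\la^{-\sigma}v(y),\qquad\omega(te+\la y)=\la^{-\sigma p}\chi(y)(\kappa_0Z_0+\kappa_1Z_1)(y)\qquad\text{for }te+\la y\in\Omega^+.
\]
Then $u=G(u_+^q+\omega)$. Condition (B) holds along every sequence $\ep_n\to0$, $(d_n,\eta_n)\in\mathcal Q$.

For fixed $\ep$, the pair $(u,\kappa)\in C(\overline\Omega)\times\R^2$ depends continuously on $(d,\eta)$. Indeed, these pairs form a precompact set by the compactness of $G$. Any limit gives a solution of \eqref{eq-proj} in the same closed ball, and that solution is unique.

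\medskip\noindent\textsc{Step 2.} We choose the parameters. Let $x_0^1=t_*e$ and $x_0^2=-t_*e$, and let $X_1$ be the field \eqref{eq-X} with $\tau_1=\tau_2=0$ and $v_1=-v_2=e$. The map
\[
\Phi_\ep(d,\eta)=\Big(\la^{-N}\int\omega D_{X_*}u,\ \la^{s-N}\int\omega D_{X_1}u\Big)
\]
is continuous on $\mathcal Q$, as one sees by integrating by parts.

By symmetry and \eqref{eq-bary}, the two masses equal some $a=c_1+o(1)$, and the barycenters are $\pm\zeta e$ with $\zeta=t_*+\la^s(\eta+o(1))$. The first term on the right of \eqref{eq-exp} is $-a^2\big(2\sigma\rho(\zeta)+(\zeta-t_*)\rho'(\zeta)\big)$ for $X_*$, and $-a^2\rho'(\zeta)$ for $X_1$. Also $\ep\la^{-2\sigma}=d\la^{2s}$. Applying Proposition \ref{prop-exp} along arbitrary sequences, we obtain
\[
\Phi_\ep(d,\eta)\to\Big(\frac{2\sigma E}{p+1}(d-d_*)-(\sigma+1)c_1^2\rho''(t_*)\eta^2,\ -c_1^2\rho''(t_*)\eta\Big)
\]
uniformly on $\mathcal Q$. The limit has the single zero $(d_*,0)$, which is nondegenerate. By degree theory, $\Phi_\ep$ has a zero $(d_\ep,\eta_\ep)\to(d_*,0)$.

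At this zero, $\int\omega D_Xu=0$ for $X=X_*-(t-t_*)X_1$ and for $X=X_1$. By symmetry and rescaling,
\[
\int\chi(\kappa_0Z_0+\kappa_1Z_1)(y\cdot\nabla v+\sigma v)=\int\chi(\kappa_0Z_0+\kappa_1Z_1)\pa_1v=0 .
\]
Integration by parts shows that the matrix of this linear system tends to $(\int\chi Z_jZ_k)_{j,k=0,1}$. Hence $\kappa=0$. So $u=Gu_+^q$, and since $u\not\equiv0$, it is a positive solution of \eqref{eq-main}.
\end{proof}

\subsection{A Schr\"odinger Operator with Negative Renormalized Volume}
From now on the operator is restricted or classical, and $N\ge2$. Put
\[
\psi_t(x)=\Gamma(x-te)+\Gamma(x+te).
\]
For a symmetric domain $\Omega$ containing $\pm te$, let $h_t^\Omega$ be the continuous function that is $s$-harmonic in $\Omega$ and equals $\psi_t$ outside. Then
\[
G(\cdot,te)+G(\cdot,-te)=\psi_t-h_t^\Omega,\qquad\rho(t)=h_t^\Omega(te)-\Gamma(2te).
\]

Call a pair $(h,t)$ \emph{balanced} if $h\ge0$ is symmetric and continuous on $\R^N$, is $C^2$ near $te$ (harmonic there if $s=1$), and satisfies $h(x)=\Gamma(x+te)+O(|x-te|^2)$. For such a pair define
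\[
I(h,t)=\lim_{\delta\to0}\int_{\{x_1>0\}\setminus B(te,\delta)}\Big[(\psi_t-h)_+^{p+1}-\Gamma(x-te)^{p+1}-\Gamma(x+te)^{p+1}\Big]dx .
\]
If $\rho(t)=\rho'(t)=0$, then $(h_t^\Omega,t)$ is balanced by \eqref{eq-T}, and
\begin{equation}\label{eq-VI}
\mv\big((1,1),(te,-te)\big)=2c_1^{p+1}I(h_t^\Omega,t).
\end{equation}

\begin{lem}\label{lem-I}
Let $(h_k,t_k)$ and $(h,1)$ be balanced, with $t_k\to1$. Suppose that $h_k\to h$ locally in measure, and in $C^2$ on a fixed ball about $e$, in which all these functions are harmonic if $s=1$. Then $I(h_k,t_k)\to I(h,1)$.
\end{lem}
\begin{proof}
Expand as in \eqref{eq-Gexp}. Uniformly in $k$, the ball $B(t_ke,\delta)$ contributes $O(\delta^{2-2s})$ if $s<1$, and $O(\delta^N)$ if $s=1$. Outside this ball, dominated convergence applies because $(\psi_{t_k}-h_k)_+\le\psi_{t_k}$.
\end{proof}

Let $V\ge0$ be symmetric, continuous and supported in a compact set $S\subset\R^N\setminus\{\pm e\}$. The operator $A=V^{1/2}\,\Gamma*(V^{1/2}\,\cdot)$ is nonnegative on $L^2$. Hence the Fredholm operator $\phi\mapsto\phi+\Gamma*(V\phi)$ is injective, and so invertible, on $C(S)$. For $t$ near $1$ we may therefore define $h_t^V$ and $\rho_V$ by
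\[
h_t^V=\Gamma*\big(V(\psi_t-h_t^V)\big),\qquad\rho_V(t)=h_t^V(te)-\Gamma(2te).
\]
By symmetry,
\begin{equation}\label{eq-B}
h_t^V(t'e)=\frac12\big\langle V^{1/2}\psi_{t'},(1+A)^{-1}V^{1/2}\psi_t\big\rangle_{L^2}.
\end{equation}
This expression is symmetric in $(t,t')$, and its mixed second derivative is nonnegative at $t=t'$. Consequently
\begin{equation}\label{eq-rho}
\rho_V'(1)=2\pa_1h_1^V(e)-2\pa_1\Gamma(2e),\qquad\rho_V''(1)\ge2\pa_1^2h_1^V(e)-4\pa_1^2\Gamma(2e).
\end{equation}
If $V\not\equiv0$, then \eqref{eq-B} also gives
\begin{equation}\label{eq-mono}
\pa_\vartheta\,\rho_{\vartheta V}(t)=\frac12\big\|(1+\vartheta A)^{-1}V^{1/2}\psi_t\big\|_{L^2}^2>0\quad\text{for }\vartheta>0 .
\end{equation}

\begin{lem}\label{lem-pot}
There is a potential $V$ as above such that $(h_1^V,1)$ is balanced and
\[
\rho_V(1)=\rho_V'(1)=0,\qquad\rho_V''(1)\ne0,\qquad I(h_1^V,1)<0 .
\]
\end{lem}
\begin{proof}
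Call a symmetric density $0\le\nu\in C_c(\R^N\setminus\{\pm e\})$ \emph{admissible} if $\Gamma*\nu<\psi_1$ and
\begin{equation}\label{eq-adm}
\Gamma*\nu(e)=\Gamma(2e),\qquad\pa_1(\Gamma*\nu)(e)=\pa_1\Gamma(2e).
\end{equation}
Admissible densities form a convex set. For such $\nu$, the potential $V=V[\nu]=\nu/(\psi_1-\Gamma*\nu)$ has $h_1^V=\Gamma*\nu$. Thus $(h_1^V,1)$ is balanced and $\rho_V(1)=\rho_V'(1)=0$.

Lemma \ref{lem-A} in the appendix provides an admissible $\nu_0$ with $\Gamma*\nu_0\le\frac34\psi_1$ and $I(\Gamma*\nu_0,1)<0$. It remains to arrange $\rho_V''(1)\ne0$.

Since $\pa_1^2\Gamma(\pm e)>0$, there is a symmetric $0\le\mu\in C_c(\R^N\setminus\{0\})$ with $\int\mu\,\pa_1^2\Gamma=1$. Put
\[
\mu_\delta(x)=\delta^{2-2s}\sum_\pm\mu\Big(\frac{x\pm e}\delta\Big),\qquad\text{so that}\quad\Gamma*\mu_\delta(x)=\delta^2\sum_\pm(\Gamma*\mu)\Big(\frac{x\pm e}\delta\Big).
\]
As $\delta\to0$, we have $\Gamma*\mu_\delta\le o(1)\psi_1$. At $e$, the value and gradient of $\Gamma*\mu_\delta$ tend to $0$, while $\pa_1^2(\Gamma*\mu_\delta)(e)\to1$.

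Let $\dot\psi=\pa_t\psi_t|_{t=1}$. Conditions \eqref{eq-adm} prescribe $\int\nu\psi_1$ and $\int\nu\dot\psi$. The functions $\psi_1$ and $\dot\psi$ are analytic on the connected set $\R^N\setminus\{\pm e\}$ and have singularities of different orders. So they are linearly independent on $\{\nu_0>0\}$, and their Gram matrix in $L^2(\nu_0\,dx)$ is invertible. For fixed $L>0$ and small $\delta$, we can thus choose $\alpha_1,\alpha_2=o(1)$ such that
\[
\nu_1=(1+\alpha_1\psi_1+\alpha_2\dot\psi)\nu_0+L\mu_\delta
\]
is admissible. Moreover $\pa_1^2(\Gamma*\nu_1)(e)=\pa_1^2(\Gamma*\nu_0)(e)+L+o(1)$. Fix $L$ large and then $\delta$ small. By \eqref{eq-rho}, $\rho''_{V[\nu_1]}(1)>0$.

Let $\nu_\tau=(1-\tau)\nu_0+\tau\nu_1$, and let $S$ contain the supports of $\nu_0$ and $\nu_1$. The map $\tau\mapsto V[\nu_\tau]\in C(S)$ is real analytic on $[0,1]$, and hence so is $\tau\mapsto\rho''_{V[\nu_\tau]}(1)$. This function is nonzero at $\tau=1$, so it is nonzero for all small $\tau>0$. For such $\tau$ we also have $I(\Gamma*\nu_\tau,1)<0$, by Lemma \ref{lem-I}. Take $V=V[\nu_\tau]$.
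\end{proof}

\subsection{Proof of Theorem \ref{thm-3}}
Fix $V$ from Lemma \ref{lem-pot}. A closed ball of radius $l$ carries an equilibrium measure of mass $c\,l^{2\sigma}$. Its potential is continuous, is at most $1$, and equals $1$ on the ball \cite{La}.

Let $k\in\mathbb N$ and $\vartheta\in[\frac12,2]$. For each $z\in k^{-1}\mathbb Z^N$ with $V(z)>0$, let $B_z$ be the closed ball centered at $z$ whose equilibrium measure $\pi_z$ has mass $\vartheta V(z)k^{-N}$. For the other lattice points put $\pi_z=0$. The radii are $O(k^{-N/(N-2s)})=o(1/k)$. So for large $k$,
\[
\Omega_{k,\vartheta}=B(0,k)\setminus\bigcup_zB_z
\]
is a smooth bounded symmetric domain containing fixed neighborhoods of $\pm e$. Denote its function $\rho$ by $\rho_{k,\vartheta}$.

\begin{lem}\label{lem-hom}
For $j=0,1,2$, the differences $\pa_t^jh_t^{\Omega_{k,\vartheta}}-\pa_t^jh_t^{\vartheta V}$ tend to zero as $k\to\infty$, in measure and in $C^2$ on a fixed ball about $e$. The convergence is uniform for $\vartheta\in[\frac12,2]$ and $t$ near $1$.
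\end{lem}
\begin{proof}
Write $\psi$, $h$ and $h_k$ for the $j$-th $t$-derivatives of $\psi_t$, $h_t^{\vartheta V}$ and $h_t^{\Omega_{k,\vartheta}}$. Put $\phi=\psi-h$, so that $h=\Gamma*(\vartheta V\phi)$. The functions $\phi$ are bounded and equicontinuous near the support of $V$. Define
\[
\hat h=\sum_z\phi(z)\,\Gamma*\pi_z .
\]
This function is continuous, and is $s$-harmonic in $\Omega_{k,\vartheta}$.

Let $z(x)$ be a lattice point nearest to $x$. For $z\ne z(x)$ we have $|x-z|\ge\frac1{2k}$, and so
\[
\Gamma*\pi_z(x)=(1+o(1))\,\vartheta V(z)k^{-N}\Gamma(x-z).
\]
Among these terms, those with $|x-z|<\delta$ add up to $O(\delta^{2s})$. The others form a Riemann sum. Therefore
\begin{equation}\label{eq-hom}
\hat h(x)=h(x)+\phi(z(x))\,\Gamma*\pi_{z(x)}(x)+o(1)\quad\text{uniformly in }\R^N,
\end{equation}
where the middle term is omitted if $V(z(x))=0$.

On each hole, \eqref{eq-hom} gives $\hat h=h+\phi+o(1)=\psi+o(1)$. Outside $B(0,k)$, both $\hat h$ and $\psi$ are $o(1)$. By the maximum principle, $h_k-\hat h\to0$ uniformly.

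The middle term of \eqref{eq-hom} is absent near $\pm e$, and its $L^1$ norm is $O(k^{-2s})$. So $h_k-h\to0$ in measure and uniformly near $e$. Finally, $h_k-h$ is uniformly bounded in $\R^N$ and is $s$-harmonic in a fixed ball about $e$. Interior estimates then give convergence in $C^2$ on a smaller ball.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm-3}]
By Lemma \ref{lem-pot}, there are compact intervals $\mathcal T$ and $\Theta$ centered at $1$ with the following property. For $\vartheta\in\Theta$, the function $\rho_{\vartheta V}''$ does not vanish on $\mathcal T$, and $\rho_{\vartheta V}'$ has opposite signs at the endpoints of $\mathcal T$. By \eqref{eq-mono}, the critical value $\mathsf c(\vartheta)$ of $\rho_{\vartheta V}$ in $\mathcal T$ is strictly increasing, and $\mathsf c(1)=0$.

By Lemma \ref{lem-hom}, $\rho_{k,\vartheta}\to\rho_{\vartheta V}$ in $C^2(\mathcal T)$, uniformly in $\vartheta$. So for large $k$, the function $\rho_{k,\vartheta}$ has exactly one critical point in $\mathcal T$, and it is nondegenerate. Its critical value $\mathsf c_k(\vartheta)$ converges uniformly to $\mathsf c(\vartheta)$.

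For fixed $k$, the function $\mathsf c_k$ is continuous. Indeed, the radii of the holes depend continuously on $\vartheta$, and the uniform exterior ball condition makes the functions $h_t^{\Omega_{k,\vartheta}}$ equicontinuous. By the maximum principle they depend continuously on $\vartheta$ in the uniform norm, and $\mathsf c_k(\vartheta)$ is the minimum or the maximum of $\rho_{k,\vartheta}$ on $\mathcal T$.

Hence there are $\vartheta_k\to1$ with $\mathsf c_k(\vartheta_k)=0$, and the corresponding critical points satisfy $t_k\to1$. By Lemmas \ref{lem-I} and \ref{lem-hom},
\[
I\big(h_{t_k}^{\Omega_{k,\vartheta_k}},t_k\big)\to I(h_1^V,1)<0 .
\]
In view of \eqref{eq-VI}, for one sufficiently large $k$ the domain $\Omega=\Omega_{k,\vartheta_k}$ satisfies \eqref{eq-hyp} with $t_*=t_k$. Proposition \ref{prop-ex}, applied in this fixed domain, proves the theorem.
\end{proof}

\appendix
\section{Construction of the Density $\nu_0$}\label{sec-A}

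\begin{lem}\label{lem-A}
Let $0<s\le1$, $N\ge2$ and $N>2s$. There is a symmetric $0\le\nu_0\in C_c(\R^N\setminus\{\pm e\})$ satisfying \eqref{eq-adm}, $\Gamma*\nu_0\le\frac34\psi_1$ and
\begin{equation}\label{eq-neg}
(\psi_1-\Gamma*\nu_0)^{p+1}<\Gamma(x-e)^{p+1}+\Gamma(x+e)^{p+1}\quad\text{for }x\ne\pm e .
\end{equation}
In particular $I(\Gamma*\nu_0,1)<0$.
\end{lem}
\begin{proof}
We first work with poles at $0$ and $\infty$. Call $h$ \emph{Kelvin invariant} if $h(y)=|y|^{-2\sigma}h(y^*)$, where $y^*=y/|y|^2$. For $h=\Gamma*\nu$ this means $\nu(y)=|y|^{-N-2s}\nu(y^*)$. The property is preserved when $\nu$ is multiplied by a function invariant under $y\mapsto y^*$. Put
\[
\underline h(y)=1+|y|^{-2\sigma}-(1+|y|^{-2N})^{\frac1{p+1}}<1 .
\]
We shall find a continuous radial $\tilde\nu\ge0$, compactly supported in $\{|y|\ne0,1\}$, whose potential $\tilde h=\Gamma*\tilde\nu$ is Kelvin invariant and satisfies $\tilde h(0)=1$ and
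\begin{equation}\label{eq-A}
\underline h<\tilde h<\tfrac32\quad\text{for }0<|y|\le1 .
\end{equation}

\noindent\textsc{Step 1.} Let $\varphi\ge0$ be smooth, even and supported in a small interval about $0$, with $\int\varphi(l)\exp(\sigma l)\,dl=1$. Set
\[
h_*(y)=\int\varphi(l)\min\big\{\exp(\sigma l),\,\exp(-\sigma l)|y|^{-2\sigma}\big\}\,dl .
\]
This function is smooth, radial, Kelvin invariant and at most $1$. It is $s$-superharmonic, since the minimum of two $s$-superharmonic functions is so. If the support of $\varphi$ is small enough, then $h_*=1$ for $|y|\le\frac12$, and $h_*$ satisfies \eqref{eq-A}.

The function $\nu_*=(-\Delta)^sh_*\ge0$ is smooth, and is $O(|y|^{-N-2s})$ by Kelvin invariance. Since $h_*$ vanishes at infinity, $h_*=\Gamma*\nu_*$.

\medskip\noindent\textsc{Step 2.} We remove the density near $0$ and $\infty$. If $s=1$, it already vanishes there, and we put $h_{**}=h_*$ and $\delta=\frac12$.

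If $s<1$, then $\nu_*(0)>0$, because $0$ is a maximum point of the nonconstant function $h_*$. For small $\delta$, let $\phi_\delta$ be the potential of $(\chi(y/\delta)+\chi(y^*/\delta))\nu_*$. Uniformly for $|y|\le1$,
\[
\phi_\delta(y)=\delta^{2s}\big(\nu_*(0)(\Gamma*\chi)(y/\delta)+o(1)\big)+O(\delta^N).
\]
The function $\Gamma*\chi$ is strictly radially decreasing, and $N>2s$. Hence $\phi_\delta(y)\le\phi_\delta(0)$ for $\delta\le|y|\le1$ when $\delta$ is small. So
\[
h_{**}=\frac{h_*-\phi_\delta}{1-\phi_\delta(0)}
\]
is at least $1$ for $\delta\le|y|\le\frac12$. It also tends to $h_*$ uniformly on $\{|y|\le1\}$. Fix $\delta$ so small that $h_{**}$ satisfies the inequalities in \eqref{eq-A} for $\delta\le|y|\le1$.

In both cases $h_{**}(0)=1$, and $h_{**}$ is the potential of a nonnegative density supported in $\{\delta\le|y|\le1/\delta\}$.

\medskip\noindent\textsc{Step 3.} Multiply this density by a radial, inversion invariant cutoff that vanishes near the unit sphere and equals $1$ outside a thin shell. Normalize the result so that its potential is $1$ at the origin, and call it $\tilde\nu$. If the shell is thin enough, \eqref{eq-A} persists on the compact set $\{\delta\le|y|\le1\}$.

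Away from the origin, $\Delta\Gamma=4\sigma(1-s)|y|^{-2}\Gamma\ge0$. So in $B(0,\delta)$ the function $\tilde h$ is radial and subharmonic, and hence radially nondecreasing. Thus $1\le\tilde h<\frac32$ there, and \eqref{eq-A} is proved.

\medskip\noindent\textsc{Step 4.} The M\"obius map $\Psi(x)=e-2(x+e)/|x+e|^2$ has conformal factor $J(x)=2|x+e|^{-2}$. It satisfies $|\Psi(x)|=|x-e|/|x+e|$ and $\Psi(\infty)=e$. Define
\[
\nu_0(x)=\Gamma(x+e)J(x)^{2s}\tilde\nu(\Psi(x)).
\]
Its support is a compact subset of $\R^N\setminus\{\pm e\}$. Since $|\Psi(x)-\Psi(x')|^2=J(x)J(x')|x-x'|^2$, a change of variables gives
\[
\Gamma*\nu_0(x)=\Gamma(x+e)\,\tilde h(\Psi(x)),\qquad\text{while}\quad\psi_1(x)=\Gamma(x+e)\big(1+|\Psi(x)|^{-2\sigma}\big).
\]
As $\tilde h$ is radial and Kelvin invariant, $\Gamma*\nu_0$ and $\nu_0$ are symmetric. The expansion $\tilde h(y)=1+O(|y|^2)$ gives \eqref{eq-adm}. For $x_1\ge0$ we have $|\Psi(x)|\le1$, so the two inequalities in \eqref{eq-A} give \eqref{eq-neg} and $\Gamma*\nu_0\le\frac34\psi_1$. The case $x_1<0$ follows by symmetry.
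\end{proof}

\end{document}
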